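\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\usepackage[textwidth=16.0cm,textheight=21.0cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}
\title[On the oblique boundary value problem for Hessian equations]
{On the oblique boundary value problem for Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove classical solvability of the oblique derivative problem for the $2$-Hessian equation on strictly mean convex domains, in every dimension and for every smooth oblique vector field.
No structural condition on the field is imposed, and the boundary condition may be a convex function of the tangential gradient.
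The proof combines a weighted tangential estimate with a global lower bound for $\sigma_{3}[D^{2}u]$, based on a recent inequality of Lyu, and reduces the global Hessian estimate to the known interior one.
For $3\leq k\leq n$, we solve the oblique derivative problem for the $k$-Hessian equation on strictly $(k-1)$-convex domains when the zeroth order coefficient of the boundary condition is large.
A counterexample shows that this largeness condition cannot be dropped for any $k\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the oblique boundary value problem for the $k$-Hessian equation
\begin{equation}\label{eqn1.1}
\begin{cases}
\sigma_{k}\big[D^{2}u\big]=f(x,u)\quad\text{in }\Omega,\\
u_{\nu}=\varphi(x,u,D_{T}u)\quad\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $2\leq k\leq n$ and $\Omega\subset\mathbb{R}^{n}$ is a bounded smooth domain.
Here $\nu$ is the inward unit normal, $D_{T}u=Du-u_{\nu}\nu$ is the tangential gradient, and $\sigma_{k}[A]$ is the $k$-th elementary symmetric function of the eigenvalues of $A$.
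The functions $f=f(x,z)>0$ and $\varphi=\varphi(x,z,p)$ are smooth on $\overline{\Omega}\times\mathbb{R}$ and $\partial\Omega\times\mathbb{R}\times\mathbb{R}^{n}$, respectively.
When $\varphi$ is affine in $p$, with coefficients of $p$ depending only on $x$, we obtain the oblique derivative condition
\begin{equation}\label{eqn1.2}
\beta(x)\cdot Du=\psi(x,u)\quad\text{on }\partial\Omega,\qquad \beta\cdot\nu>0.
\end{equation}
The choice $\beta=\nu$ is the Neumann condition.

As in Caffarelli-Nirenberg-Spruck \cite{CNS}, we work in the cone $\Gamma_{k}=\{\sigma_{1}>0,\dots,\sigma_{k}>0\}$, on which $\sigma_{k}^{1/k}$ is elliptic and concave.
We call $u\in C^{2}(\overline{\Omega})$ $k$-admissible if $D^{2}u\in\Gamma_{k}$ on $\overline{\Omega}$.
The boundary is strictly $(k-1)$-convex if its principal curvatures lie in $\Gamma_{k-1}$ at every point, and strictly mean convex if this holds with $k=2$.
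On such domains the Dirichlet problem was solved in \cite{CNS}.

The Neumann problem was solved for the Monge-Amp\`ere equation by Lions-Trudinger-Urbas \cite{LTU}.
Trudinger \cite{TrudingerBalls} treated Hessian equations in balls, and Ma-Qiu \cite{MQ} proved his conjecture that the result extends to uniformly convex domains.
Convexity of the domain enters these proofs through the tangential second derivatives.
For the scalar curvature equation in dimension three, see Qiu \cite{Qiu}.

Much less is known when $\beta\neq\nu$.
Urbas \cite{Urbas1995} studied Hessian equations in two dimensions, and Wang \cite{Wang1992} and Urbas \cite{Urbas1998} studied equations of Monge-Amp\`ere type.
Their second derivative estimates require structural conditions on $\beta$ and $\psi_{z}$.
Jiang-Trudinger \cite{JT} developed a theory in all dimensions for augmented Hessian equations, under a strict convexity condition on the augmenting matrix which excludes \eqref{eqn1.1}.
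For \eqref{eqn1.1} itself, P.~Wang \cite{PWang} obtained gradient estimates.
To our knowledge, second derivative estimates and classical solvability for a general field $\beta$ have remained open for all $2\leq k\leq n-1$.

We settle this problem for $k=2$.
Our starting point is the work of Lyu \cite{Lyu} on the degenerate Dirichlet problem, where it was discovered that $-\sigma_{3}[D^{2}u]$ obeys a maximum principle on $2$-admissible solutions.
The linearized operator, applied to the boundary condition in \eqref{eqn1.1}, produces terms bounded by
\[
\sigma_{2}^{ij}u_{il}u_{jl}=f\Delta u-3\sigma_{3}[D^{2}u],
\]
which a priori is cubic in $D^{2}u$.
Once the tangential second derivatives are controlled on the boundary, the maximum principle for $\sigma_{3}$ makes this quantity linear in $\sup|D^{2}u|$.
In contrast with the Dirichlet problem, those derivatives are not determined by the data, and we estimate them in terms of the Hessian on one interior hypersurface.
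Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and
\[
M=1+\sup_{\Omega}\Delta u,\qquad M_{\delta}=1+\sup_{\{d=\delta\}}|D^{2}u|.
\]

\begin{theorem}\label{thm1.1}
Let $\partial\Omega$ be strictly mean convex, and let $\varphi$ be convex in $p$.
Let $u\in C^{4}(\overline{\Omega})$ be a $2$-admissible solution of \eqref{eqn1.1} with $k=2$.
Then there are $\delta,C>0$ such that
\begin{equation}\label{eqn1.3}
\sigma_{3}[D^{2}u]\geq-CM_{\delta}^{2}M
\quad\text{and}\quad
|D^{2}u|\leq CM_{\delta}^{2}\quad\text{on }\overline{\Omega}.
\end{equation}
The constants depend only on $n$, $\Omega$, $\|u\|_{C^{1}(\overline{\Omega})}$, and the $C^{2}$ norms of $f$ and $\varphi$ on $\{|z|,|p|\leq\|u\|_{C^{1}(\overline{\Omega})}+1\}$.
They do not depend on a lower bound for $f$.
\end{theorem}

The quantity $M_{\delta}$ is controlled by the interior estimate for the $2$-Hessian equation, which Li-Wu \cite{LW} recently proved in all dimensions after the work of Warren-Yuan \cite{WY} and Shankar-Yuan \cite{SY} in dimensions three and four.
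For existence, we assume the monotonicity conditions
\begin{equation}\label{eqn1.4}
f_{z}\geq0,\qquad \varphi_{z}\geq\gamma\quad\text{for a constant }\gamma>0,
\end{equation}
and the growth condition
\begin{equation}\label{eqn1.5}
\frac{|D_{x}\varphi|}{1+|p|}+|\varphi_{z}|+|\varphi_{p}|+|\varphi-p\cdot\varphi_{p}|\leq C(z_{0})
\quad\text{for }|z|\leq z_{0}.
\end{equation}
Both \eqref{eqn1.5} and convexity in $p$ are automatic for \eqref{eqn1.2}.
They persist if a term $c(x)\sqrt{1+|p|^{2}}$ with $c\geq0$ is added to $\varphi$.

\begin{theorem}\label{thm1.2}
Let $n\geq2$, let $\partial\Omega$ be strictly mean convex, let $\varphi$ be convex in $p$, and assume \eqref{eqn1.4} and \eqref{eqn1.5}.
Then \eqref{eqn1.1} with $k=2$ has a unique $2$-admissible solution $u\in C^{\infty}(\overline{\Omega})$.
In particular, this holds for the boundary condition \eqref{eqn1.2} with any smooth oblique field $\beta$, provided $f_{z}\geq0$ and $\inf\psi_{z}>0$.
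\end{theorem}

Even for $\beta=\nu$, Theorem \ref{thm1.2} removes the convexity of $\Omega$ from the case $k=2$ of \cite{MQ}.
For $k\geq3$ there is no interior estimate, and the statement of Theorem \ref{thm1.2} is false, already in a ball; see Proposition \ref{prop4.1}.
It becomes true when $\psi_{z}$ is large.

\begin{theorem}\label{thm1.3}
Let $2\leq k\leq n$, let $\partial\Omega$ be strictly $(k-1)$-convex, and let $\beta$ be a smooth field with $\beta\cdot\nu>0$.
There is $\gamma_{0}>0$, depending only on $n$, $k$, $\Omega$, and $\beta$, with the following property.
If $f_{z}\geq0$ and $\psi_{z}\geq\gamma_{0}$, then the equation $\sigma_{k}[D^{2}u]=f(x,u)$ with boundary condition \eqref{eqn1.2} has a unique $k$-admissible solution $u\in C^{\infty}(\overline{\Omega})$.
\end{theorem}

We do not determine the optimal value of $\gamma_{0}$.

The first inequality in \eqref{eqn1.3} is proved in Section 2.
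In Section 3 we complete the proof of Theorem \ref{thm1.1} and deduce Theorem \ref{thm1.2}.
The counterexamples are in Section 4, and Section 5 is devoted to Theorem \ref{thm1.3}.

\section{A lower bound for $\sigma_{3}$}

In this section $k=2$, and constants, including those implicit in $O(1)$, depend only on the quantities listed in Theorem \ref{thm1.1}.
Repeated indices are summed, and matrices carry the Frobenius norm.
We write $\hat f(x)=f(x,u(x))$ and
\[
H=\Delta u,\quad F^{ij}=\sigma_{2}^{ij}=H\delta_{ij}-u_{ij},\quad L=F^{ij}\partial_{ij},\quad
q=-\sigma_{3}[D^{2}u],\quad \mathcal{E}=F^{ij}u_{il}u_{jl},
\]
and $F(a,b)=F^{ij}a_{i}b_{j}$.
If $\lambda_{1}\geq\dots\geq\lambda_{n}$ are the eigenvalues of $D^{2}u$, then in an eigenbasis
\begin{equation}\label{eqn2.1}
|D^{2}u|<H,\quad \tr F=(n-1)H,\quad \mathcal{E}=fH+3q,\quad
\sum_{i}F^{ii}|\lambda_{i}|\leq\sqrt{(n-1)H\mathcal{E}}.
\end{equation}
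Near $\partial\Omega$, put $\nu=Dd$ and $P=I-\nu\otimes\nu$, and let $\pi(x)$ be the nearest boundary point.
Since $F(\nu,\nu)=H-u_{\nu\nu}$ and $H^{2}\geq u_{\nu\nu}^{2}+|PD^{2}uP|^{2}$, we have
\begin{equation}\label{eqn2.2}
F(\nu,\nu)=\tr(PD^{2}uP)\geq\frac{|PD^{2}uP|^{2}}{2H}.
\end{equation}

We record the standard boundary barrier for general $k$, as it is needed again in Section 5.
Let $\partial\Omega$ be strictly $(k-1)$-convex, and let $F$ be a positive multiple of $(\sigma_{k}^{ij})$ evaluated in $\Gamma_{k}$.
There are $N_{0},\eta_{0},c_{0}>0$, depending only on $n,k,\Omega$, such that for $N\geq N_{0}$ the function $\rho_{N}=d-Nd^{2}$ satisfies
\begin{equation}\label{eqn2.3}
\tfrac12\leq\partial_{\nu}\rho_{N}\leq1,\quad
F^{ij}(\rho_{N})_{ij}\leq-c_{0}\tr F-2(N-N_{0})F(\nu,\nu)\quad\text{in }\{d\leq\eta_{0}/N\}.
\end{equation}
Indeed, $-D^{2}\rho_{N}=-(1-2Nd)D^{2}d+2N\nu\otimes\nu$.
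For large $N_{0}$ and small $c_{0},\eta_{0}$, the matrix $-(1-2Nd)D^{2}d+2N_{0}\nu\otimes\nu-c_{0}I$ lies in $\Gamma_{k}$, so its contraction with $F$ is positive.
We set $\rho=\rho_{N_{0}}$ and $\delta_{0}=\eta_{0}/N_{0}$.

In $\{d\leq\delta_{0}\}$, define
\[
v=\nu\cdot Du-\varphi(\pi(x),u,PDu),\qquad \beta=\nu-P\varphi_{p}.
\]
Then $\beta\cdot\nu=1$ and
\begin{equation}\label{eqn2.4}
Dv=D^{2}u\,\beta+O(1).
\end{equation}
The second derivatives of $v$ consist of $u_{ijl}\beta_{l}$, the quadratic term $-\varphi_{pp}(PDu_{i},PDu_{j})$, and terms of the form $b_{il}u_{lj}+b_{jl}u_{li}+O(1)$ with bounded $b$.
Hence, with $\mathcal{E}_{T}=F^{ij}P_{lm}u_{il}u_{jm}\leq\mathcal{E}$,
\begin{equation}\label{eqn2.5}
Lv\geq-C\big(\mathcal{E}_{T}+H+\sqrt{H\mathcal{E}}\big)\quad\text{where }H\geq1.
\end{equation}
On $\partial\Omega$ we have $v=0$, so $v_{\tau}=0$ and $v_{\tau\tau}=d_{\tau\tau}v_{\nu}$ for unit tangent vectors $\tau$.
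By \eqref{eqn2.4} and the convexity of $\varphi$,
\begin{equation}\label{eqn2.6}
u_{\tau\beta}=O(1),\qquad
u_{\tau\tau\beta}\geq d_{\tau\tau}v_{\nu}-C\big(1+|D^{2}u\,\tau|\big)\quad\text{on }\partial\Omega.
\end{equation}
Vector subscripts always denote contractions of Euclidean derivatives.

\subsection{The tangential estimate}

The weighted quotient below, and the use of infinitesimal similarities to differentiate it, originate in the weak interior estimates of Krylov \cite{Krylov} and Ivochkina-Trudinger-Wang \cite{ITW}.
We add a strongly concave weight $\chi$, which takes the place of any structural condition on $\beta$.

\begin{lemma}\label{lem2.1}
There are $\delta,C>0$ such that $|D^{2}u\,\tau|\leq CM_{\delta}$ for every unit vector $\tau$ tangent to $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $a_{1}=2\sup_{\Omega}|Du|+\sup_{\partial\Omega}|D^{2}d|$ and
\[
\Theta=|Du|^{2}+a_{1}v+a_{2}|PDu|^{2}.
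\]
Where $H\geq1$, we have $L|Du|^{2}\geq2\mathcal{E}-C$ and $L|PDu|^{2}\geq2\mathcal{E}_{T}-C(H+\sqrt{H\mathcal{E}})$.
By \eqref{eqn2.5}, we can fix $a_{2}$ so that
\begin{equation}\label{eqn2.7}
L\Theta\geq2\mathcal{E}-C\big(H+\sqrt{H\mathcal{E}}\big),\qquad F(D\Theta,D\Theta)\leq C(H+\mathcal{E})
\end{equation}
at such points.
On $\partial\Omega$, \eqref{eqn2.4} and $Dv=v_{\nu}\nu$ give
\begin{equation}\label{eqn2.8}
\beta\cdot D\Theta=(a_{1}+2u_{\nu})v_{\nu}+O(1).
\end{equation}

For positive constants $K,a,R,\delta$, to be fixed in this order, set
\[
\chi=1-ad-Rd^{2},\qquad
\mathcal{D}(x,\xi)=|\xi|^{2}+K\frac{(\xi\cdot D\rho)^{2}}{\rho},\qquad
\Lambda=\sup_{0<d\leq\delta,\ \xi\neq0}\frac{u_{\xi\xi}+\Theta|\xi|^{2}}{\chi\mathcal{D}}.
\]
We require $\delta\leq\min\{\delta_{0},a/(2R),1/(4a)\}$, so that $\frac12\leq\chi\leq1$ and $-2a\leq\chi'\leq-a$.
Until $R$ and $\delta$ are fixed, all constants are independent of them.

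Taking $\xi\perp\nu$ and letting $d\to0$ gives $u_{\tau\tau}\leq\Lambda+C$ on $\partial\Omega$.
The tangential trace is positive by \eqref{eqn2.2}, so the whole tangential block is bounded by $C(1+\Lambda_{+})$.
The first relation in \eqref{eqn2.6} then bounds $u_{\tau\nu}$, and $H>0$ bounds $u_{\nu\nu}$ from below.
Thus
\begin{equation}\label{eqn2.9}
|D^{2}u\,\tau|\leq C(1+\Lambda_{+}),\qquad v_{\nu}\geq-C(1+\Lambda_{+})\quad\text{on }\partial\Omega,
\end{equation}
with $C$ independent of $K$ and $a$.
It suffices to prove $\Lambda\leq CM_{\delta}$.
We may assume that $\Lambda\geq4(1+\sup|\Theta|)$ and that $\Lambda$ exceeds the thresholds arising below.
Take a maximizing sequence with $|\xi|=1$ that converges to $(x_{0},\xi_{0})$.
If $d(x_{0})=\delta$, we are done.
We exclude the other two cases.

\smallskip
\emph{Case 1: $x_{0}\in\partial\Omega$.}
Since $\mathcal{D}$ stays bounded along the sequence, $\xi_{0}$ is tangential and $u_{\xi_{0}\xi_{0}}+\Theta\geq\Lambda$ at $x_{0}$.
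With $\xi=P\xi_{0}/|P\xi_{0}|$, the function $u_{\xi\xi}+\Theta-\Lambda\chi$ is nonpositive near $x_{0}$, and so vanishes at $x_{0}$.
Differentiating it along $\beta$ and using \eqref{eqn2.6}, \eqref{eqn2.8}, and \eqref{eqn2.9}, we obtain
\[
0\geq(a_{1}+2u_{\nu}+d_{\xi\xi})v_{\nu}+(a-C)\Lambda.
\]
The coefficient of $v_{\nu}$ lies in $[0,2a_{1}]$ and $v_{\nu}\geq-C\Lambda$.
We fix $a$ so large that this is impossible.

\smallskip
\emph{Case 2: $0<d(x_{0})<\delta$.}
At $x_{0}$ we have $H\geq u_{\xi_{0}\xi_{0}}\geq\Lambda/4\geq1$.
Put
\[
t=\frac{\xi_{0}\cdot D\rho}{\rho},\qquad D^{2}\rho\,\xi_{0}=\rho_{\nu}(\omega+s\nu),\quad\omega\perp\nu,
\]
all evaluated at $x_{0}$, and extend $\xi_{0}$ by
\[
\xi(x)=\xi_{0}+(S+rI)(x-x_{0}),\qquad S=\omega\otimes\nu-\nu\otimes\omega,\quad r=t-s.
\]
The matrix $S$ is skew-symmetric, and $|S|+|s|\leq C$.
The function
\[
\Phi=U+\Theta|\xi|^{2}-\Lambda\chi\mathcal{D},\qquad U=u_{ij}\xi_{i}\xi_{j},
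\]
has a local maximum, equal to zero, at $x_{0}$.
All computations below take place at that point.

We begin with the denominator.
By the choice of $S$ and $r$, the function $\zeta=\xi\cdot D\rho$ satisfies $D\zeta=tD\rho$ and $L\zeta=2tL\rho+O(H)$.
Therefore
\[
D\Big(\frac{\zeta^{2}}{\rho}\Big)=t^{2}D\rho,\qquad
L\Big(\frac{\zeta^{2}}{\rho}\Big)=2tL\zeta-t^{2}L\rho=3t^{2}L\rho+O(|t|H).
\]
Also $\big|D|\xi|^{2}\big|\leq C(1+|t|)$ and $0\leq L|\xi|^{2}\leq C(1+t^{2})H$.
Since $L\rho\leq-c_{0}H$, we can fix $K$, depending only on $n$ and $\Omega$, so that $L\mathcal{D}\leq(C-t^{2})H$.
The term $Kt^{2}D\rho$ in $D\mathcal{D}$ contributes nonpositively to $F(D\chi,D\mathcal{D})$, because $\chi'<0$.
Moreover, $L\chi\leq CH-2RF(\nu,\nu)$ and $1\leq\mathcal{D}\leq1+K\delta t^{2}$.
For small $\delta$, these facts give
\begin{equation}\label{eqn2.10}
L(\chi\mathcal{D})\leq\Big(C-\frac{t^{2}}{4}\Big)H-2RF(\nu,\nu).
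\end{equation}

Next we treat $U$.
Write $h=D^{2}u$, $T=(u_{ijl}\xi_{l})$, $B=hS-Sh$, and $\langle X,Y\rangle_{2}=\tr X\tr Y-\tr(XY)$.
Differentiating the equation gives $\tr(FT)=\hat f_{\xi}$ and $F^{ij}u_{ij\xi\xi}=\hat f_{\xi\xi}-\langle T,T\rangle_{2}$.
Since $Fh$ is symmetric and $\tr(Fh)=2f$,
\[
LU=\hat f_{\xi\xi}-\langle T,T\rangle_{2}+4\tr(FTS)+2\tr(FS^{T}hS)+4r\hat f_{\xi}+4r^{2}f.
\]
From $F=HI-h$ we get $4\tr(FTS)=-2\langle T,B\rangle_{2}$.
In an eigenbasis of $h$,
\[
\langle B,B\rangle_{2}+2\tr(FS^{T}hS)
=\sum_{i,j}S_{ij}^{2}\big[2(H-\lambda_{j})\lambda_{i}-(\lambda_{i}-\lambda_{j})^{2}\big]
=2\sum_{i,j}S_{ij}^{2}F^{ii}\lambda_{i}.
\]
As $\tr(FB)=0$, concavity of $\sigma_{2}^{1/2}$ yields $\langle T+B,T+B\rangle_{2}\leq\hat f_{\xi}^{2}/(2f)$.
Together with $4r\hat f_{\xi}+4r^{2}f\geq-\hat f_{\xi}^{2}/f$, this proves
\[
LU\geq\hat f_{\xi\xi}-\frac{3\hat f_{\xi}^{2}}{2f}-C\sqrt{H\mathcal{E}}.
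\]
Apply Taylor's inequality to the positive function $f$ along the parallel hypersurfaces, in $z$, and along normal segments of length at most $d$.
It gives $|PD_{x}f|+|f_{z}|+d|\nu\cdot D_{x}f|\leq C\sqrt{f}$.
Since $|\xi\cdot\nu|\leq2|t|d$, we have $\hat f_{\xi}^{2}\leq C(1+t^{2})f$.
Also $\hat f_{\xi\xi}\geq-CH$.
Combining these bounds with \eqref{eqn2.7} and Young's inequality gives
\[
L\big(U+\Theta|\xi|^{2}\big)\geq\mathcal{E}-C(1+t^{2})H.
\]
For large $\Lambda$, the inequality $L\Phi\leq0$ and \eqref{eqn2.10} now imply
\begin{equation}\label{eqn2.11}
t^{2}\leq C_{1},\qquad \mathcal{E}\leq C_{1}\Lambda H,\qquad RF(\nu,\nu)\leq C_{1}H.
\end{equation}

It remains to use maximality in the vector variable.
It gives
\[
D^{2}u\,\xi=(\Lambda\chi-\Theta)\xi+\Lambda\chi Kt\,D\rho,
\]
so $|D^{2}u\,\xi|\leq C\Lambda$.
Suppose that $\lambda_{2}\geq\Lambda/8$.
Then $2\lambda_{2}^{2}\leq H^{2}$, so $F^{22}\geq H/4$ and $\mathcal{E}\geq\Lambda^{2}H/256$.
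This contradicts \eqref{eqn2.11} for large $\Lambda$.
Hence $\lambda_{2}<\Lambda/8$, and $u_{\xi\xi}\geq\Lambda/4$ forces $\lambda_{1}\xi_{1}^{2}\geq\Lambda/8$ in an eigenbasis.
Since $\lambda_{1}^{2}\xi_{1}^{2}\leq C\Lambda^{2}$, we conclude that $H\leq n\lambda_{1}\leq C\Lambda$.
Because $|\xi\cdot\nu|\leq C\delta$, for small $\delta$ we then have
\[
D^{2}u(P\xi,P\xi)\geq\frac{\Lambda}{4}-C\delta\Lambda\geq\frac{\Lambda}{8}.
\]
By \eqref{eqn2.2}, $F(\nu,\nu)\geq c_{1}H$ with $c_{1}>0$ independent of $R$ and $\delta$.
We fix $R>C_{1}/c_{1}$, and then $\delta$ as required above.
This contradicts \eqref{eqn2.11} and finishes the proof.
\end{proof}

\subsection{Propagation into the domain}

We use the following inequality of Lyu \cite[Lemma 2.1 and (2.10)]{Lyu}.
If $n\geq3$ and $u\in C^{4}$ is $2$-admissible with $\sigma_{2}[D^{2}u]=\hat f$, then there is $C_{n}>0$, depending only on $n$, such that
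\begin{equation}\label{eqn2.12}
Lq\geq-\sigma_{3}^{ij}\hat f_{ij}-C_{n}|D\hat f|^{2}-\frac{C_{n}}{q}F(Dq,Dq)
\quad\text{where }q\geq C_{n}\hat f^{3/2}.
\end{equation}

\begin{proposition}\label{prop2.2}
With $\delta$ as in Lemma \ref{lem2.1}, we have $q\leq CM_{\delta}^{2}M$ on $\overline{\Omega}$.
\end{proposition}

\begin{proof}
There is nothing to prove if $n=2$, since then $q=0$.
Let $n\geq3$.
On $\partial\Omega$, use a frame containing $\nu$.
Every monomial of $\sigma_{3}[D^{2}u]$ contains $u_{\nu\nu}$ at most once, and all other entries are bounded by $CM_{\delta}$ and by $M$.
Thus $q\leq CM_{\delta}^{2}M$ on $\partial\Omega$.

We now argue as in \cite[Section 2.2]{Lyu}, allowing for the dependence of $f$ on $u$.
We have
\[
\hat f_{ij}=f_{z}u_{ij}+O(1),\qquad \sigma_{3}^{ij}u_{ij}=-3q,\qquad \sigma_{3}^{ij}=f\delta_{ij}-F^{il}u_{lj},
\]
and $|q|\leq CH^{3}$.
By \eqref{eqn2.1}, at points where $q\geq1$,
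\[
|\sigma_{3}^{ij}\hat f_{ij}|+|D\hat f|^{2}\leq C\big(q+H+\sqrt{qH}\big)\leq Cq^{2/3}H.
\]
Place the origin in $\Omega$ and put $\kappa^{-1}=4(C_{n}+1)\operatorname{diam}(\Omega)^{2}$.
Suppose that $qe^{\kappa|x|^{2}}$ has an interior maximum at which $q\geq1+C_{n}\sup\hat f^{3/2}$.
There $Dq=-2\kappa qx$, and \eqref{eqn2.12} gives
\[
0\geq L\big(\log q+\kappa|x|^{2}\big)
\geq\big(2\kappa-4\kappa^{2}(C_{n}+1)|x|^{2}\big)\tr F-Cq^{-1/3}H
\geq\big(\kappa-Cq^{-1/3}\big)H.
\]
Hence $q\leq C$ at this point, and the proposition follows.
\end{proof}

\section{Global estimates and solvability}

\subsection{The double normal derivative}

Proposition \ref{prop2.2} allows us to compare $v$ directly with a multiple of $\rho$.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
The first inequality in \eqref{eqn1.3} is Proposition \ref{prop2.2}.
Together with \eqref{eqn2.1} and \eqref{eqn2.5}, it gives
\[
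Lv\geq-C\big(H+M_{\delta}^{2}M\big)\quad\text{where }H\geq1.
\]
Let $\mu=C_{2}M_{\delta}\sqrt{M}$ with $C_{2}$ large.
Then $v\leq\mu\rho$ on both $\{d=0\}$ and $\{d=\delta_{0}\}$.
At a positive interior maximum of $v-\mu\rho$ we would have $Dv=\mu D\rho$.
By \eqref{eqn2.4}, $H\geq c\mu\geq1$ there, and so
\[
0\geq L(v-\mu\rho)\geq(c_{0}\mu-C)H-CM_{\delta}^{2}M\geq c\mu^{2}-CM_{\delta}^{2}M>0.
\]
Therefore $v\leq\mu\rho$ in $\{d\leq\delta_{0}\}$, and $v_{\nu}\leq\mu$ on $\partial\Omega$.
By \eqref{eqn2.4} and Lemma \ref{lem2.1},
\[
\sup_{\partial\Omega}H\leq CM_{\delta}\sqrt{M}.
\]

Finally, $LH=\Delta\hat f+|D^{3}u|^{2}-|DH|^{2}\geq-C(1+H)-|DH|^{2}$.
At an interior maximum of $H+b|x|^{2}$, we have $DH=-2bx$, and hence
\[
0\geq(2b(n-1)-C)H-C(1+b^{2}).
\]
For a large fixed $b$, this gives $H\leq C$ at that point.
Thus $M\leq CM_{\delta}\sqrt{M}$, that is, $M\leq CM_{\delta}^{2}$.
Since $|D^{2}u|\leq H$, the theorem is proved.
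\end{proof}

\subsection{Lower order estimates}

Here and in Section 5 we allow any $2\leq k\leq n$, and we change the normalization.
We put $g=f^{1/k}$ and
\[
F^{ij}=\frac{\partial\sigma_{k}^{1/k}}{\partial u_{ij}},\qquad L=F^{ij}\partial_{ij},\qquad \mathcal{T}=\tr F\geq1.
\]
Then $F^{ij}u_{ij}=g$.
In an eigenbasis, $F^{ii}\geq\mathcal{T}/(n-k+1)$ whenever $\lambda_{i}\leq0$, because $\sigma_{k-1;i}=\sigma_{k-1}-\lambda_{i}\sigma_{k-2;i}$.
Here a semicolon indicates that the $i$-th eigenvalue is deleted.
The next lemma uses a test function of the type in Chou-Wang \cite{CW}; compare \cite{MQ,PWang}.

\begin{lemma}\label{lem3.1}
Assume \eqref{eqn1.4} and \eqref{eqn1.5}.
Every smooth $k$-admissible solution of \eqref{eqn1.1} satisfies $\|u\|_{C^{1}(\overline{\Omega})}\leq C$, where $C$ depends only on $n,k,\Omega,f,\varphi$.
\end{lemma}

\begin{proof}
Since $\Delta u>0$, the maximum of $u$ is attained on $\partial\Omega$.
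There $\varphi(x,u,0)=u_{\nu}\leq0$, so $\sup u\leq C$.
By \eqref{eqn1.4}, $f(x,u)\leq C$.
Hence $u-b|x|^{2}$ has no interior minimum for a large fixed $b$.
At its boundary minimum, $|D_{T}u|\leq C$ and $u_{\nu}\geq-C$, so $\inf u\geq-C$.

Choose $\tilde d\in C^{\infty}(\overline{\Omega})$ with $|D\tilde d|\leq1$ and $\tilde d=d$ near $\partial\Omega$, and extend $P$ as $I-D\tilde d\otimes D\tilde d$.
By \eqref{eqn1.5}, we can fix $\varepsilon\in(0,1)$ so that $\varepsilon|Du|<|D_{T}u|$ at all boundary points where $|Du|$ is large.
Let $x_{0}$ be a maximum point of
\[
\tfrac12\log\max\big\{P(Du,Du),\,\varepsilon^{2}|Du|^{2}\big\}+\theta(u)+a\tilde d,\qquad
\theta(z)=-\tfrac18\log(1+\sup u-z),
\]
and suppose that $|Du(x_{0})|$ is large.
Let $Q\in\{P,\varepsilon^{2}I\}$ realize the inner maximum at $x_{0}$, and set $E=Q(Du,Du)$.
Then $\frac12\log E+\theta(u)+a\tilde d$ is also maximal at $x_{0}$, where $\varepsilon^{2}|Du|^{2}\leq E\leq|Du|^{2}$.

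If $x_{0}\in\partial\Omega$, then $Q=P$.
With $\beta=\nu-P\varphi_{p}$, the boundary condition and \eqref{eqn1.5} give
\[
|\beta|\leq C,\qquad |u_{\beta}|=|\varphi-D_{T}u\cdot\varphi_{p}|\leq C,\qquad |u_{\tau\beta}|\leq C|Du|.
\]
The derivative of the test function along $\beta$ is therefore at least $a-C$.
We fix $a$ so that this is positive, and conclude that $x_{0}\in\Omega$.

Diagonalize $D^{2}u(x_{0})$ and put $\mathcal{E}_{Q}=\sum_{i}F^{ii}\lambda_{i}^{2}Q_{ii}$.
We have $Q_{ii}\geq\varepsilon^{2}/2$ for all $i$ with at most one exception.
Since $\sum_{i}F^{ii}\lambda_{i}=g$, it follows that $\sum_{i}F^{ii}|\lambda_{i}|\leq C+C\sqrt{\mathcal{T}\mathcal{E}_{Q}}$.
Consequently,
\[
\tfrac12LE\geq\mathcal{E}_{Q}-C|Du|\sum_{i}F^{ii}|\lambda_{i}|-C\mathcal{T}|Du|^{2}\geq-C\mathcal{T}E.
\]
Using $D(\frac12\log E)=-\theta'Du+O(1)$ and $\theta''=8\theta'^{2}$, we obtain
\begin{equation}\label{eqn3.1}
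F(Du,Du)\leq C\mathcal{T}.
\end{equation}
On the other hand, put $\xi=QDu$ and $w=-D^{2}u\,\xi/(\theta'E)$.
The first order condition says that $w=Du+O(1)$, so $w\cdot\xi\geq E/2$.
Since $w_{i}\xi_{i}\leq0$ when $\lambda_{i}\geq0$, and $|\xi|\leq|Du|$, we have
\[
\sum_{\lambda_{i}<0}w_{i}^{2}\geq\frac{E^{2}}{4|Du|^{2}}\geq c|Du|^{2}.
\]
Thus $F(Du,Du)\geq\frac12F(w,w)-C\mathcal{T}\geq(c|Du|^{2}-C)\mathcal{T}$.
Comparison with \eqref{eqn3.1} bounds $|Du(x_{0})|$, and hence $\sup|Du|$.
\end{proof}

\subsection{Existence}

We need two known regularity results.
The first is the interior estimate of Li-Wu \cite{LW}, whose revised version allows variable right-hand sides; see also Chen-Zhou-Zhu \cite{CZZ}.
It states that a smooth $2$-admissible solution of $\sigma_{2}[D^{2}u]=f(x,u)>0$ in $B_{r}(x_{0})$ satisfies
\begin{equation}\label{eqn3.2}
|D^{2}u(x_{0})|\leq C\big(n,r,\|u\|_{C^{1}(B_{r}(x_{0}))},\|f\|_{C^{0,1}},\inf f\big),
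\end{equation}
where the last two quantities are taken over the range of $u$.
The case $n=2$ follows from $n=3$ by adding a dummy variable.
The second is the theorem of Lieberman-Trudinger \cite{LT}.
For a smooth concave uniformly elliptic equation with a smooth, possibly nonlinear, oblique boundary condition, a bound in $C^{2}(\overline{\Omega})$ implies a bound in $C^{2,\alpha}(\overline{\Omega})$ for some $\alpha\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $u_{0}=|x|^{2}/2$.
For $0\leq s\leq1$, consider \eqref{eqn1.1} with the data
\begin{equation}\label{eqn3.3}
f_{s}=sf+(1-s)\binom{n}{k},\qquad
\varphi_{s}=\varphi+(1-s)\big[(u_{0})_{\nu}-\varphi(x,u_{0},D_{T}u_{0})\big],
\end{equation}
where now $k=2$.
These data satisfy the hypotheses uniformly in $s$, and $u_{0}$ solves the problem at $s=0$.
By \eqref{eqn1.4}, the linearized problem is uniquely solvable \cite[Theorem 6.31]{GT}.
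Hence the set of $s$ for which an admissible $C^{2,\alpha}(\overline{\Omega})$ solution exists is open.
Such solutions are smooth by Schauder theory.

Lemma \ref{lem3.1} bounds them in $C^{1}(\overline{\Omega})$, uniformly in $s$.
This fixes the constant $\delta$ in Theorem \ref{thm1.1} and a positive lower bound for $f_{s}(x,u)$.
Estimate \eqref{eqn3.2} with $r=\delta$ gives $M_{\delta}\leq C$, and Theorem \ref{thm1.1} gives a uniform bound in $C^{2}(\overline{\Omega})$.
The Hessians therefore stay in a compact subset of $\Gamma_{2}$, on which $\sigma_{2}^{1/2}$ is uniformly elliptic and concave.
By \cite{LT} and Schauder theory, all higher norms are bounded, so the set of $s$ is closed.
Thus a solution exists at $s=1$.

The difference of two admissible solutions satisfies a linear elliptic equation with a linear oblique boundary condition.
The signs in \eqref{eqn1.4} and the maximum principle show that it vanishes.
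\end{proof}

\section{Sharpness of the assumptions}

We first show that Theorem \ref{thm1.2} does not extend to any $k\geq3$.
The singular solution is that of Pogorelov, as used for Hessian equations by Urbas \cite{Urbas1990}.
The idea of matching an oblique field to such a solution is known from the Monge-Amp\`ere case; see \cite{Wang1992,Urbas1995}.

\begin{proposition}\label{prop4.1}
Let $3\leq k\leq n$, $\gamma>0$, and $\Omega=B_{1/3}$.
There are smooth $f(x)>0$, $\psi_{0}(x)$, and $\beta(x)$ with $\beta\cdot\nu>0$, for which the problem
\[
\sigma_{k}[D^{2}w]=f\quad\text{in }\Omega,\qquad \beta\cdot Dw=\gamma w+\psi_{0}\quad\text{on }\partial\Omega
\]
has no $k$-admissible solution $w\in C^{2}(\overline{\Omega})$.
\end{proposition}

\begin{proof}
Let $y=(x_{1},\dots,x_{k-1},0,\dots,0)$, $\alpha=2-2/k\in(1,2)$, and $u=|y|^{\alpha}(1+x_{k}^{2})\in C^{1}(\overline{\Omega})$.
Where $y\neq0$, the function $u$ is convex and $k$-admissible, with
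\[
\sigma_{k}[D^{2}u]=f:=2\alpha^{k-1}(1+x_{k}^{2})^{k-2}\big[\alpha-1-(\alpha+1)x_{k}^{2}\big].
\]
Since $(\alpha-1)/(\alpha+1)\geq1/7$, the function $f$ is smooth and positive on $\overline{\Omega}$.
On $\partial\Omega$ we have $\nu=-3x$, and
\[
u_{\nu}=-bu,\qquad y\cdot Du=\alpha u,\qquad b=3\alpha+\frac{6x_{k}^{2}}{1+x_{k}^{2}}.
\]
Set $\beta=\nu+\alpha^{-1}(\gamma+b)\eta(y)y$, where $\eta$ is a cutoff function equal to $1$ near $y=0$.
If its support is small, then $\beta\cdot\nu>0$.
The function $\psi_{0}=\beta\cdot Du-\gamma u$ vanishes near $\{y=0\}$, and is therefore smooth.

Suppose that a solution $w$ exists.
For $0<s<1$, the function $u-sw$ has no interior maximum.
Indeed, at such a point $y\neq0$, because $\alpha<2$, and then $f\leq s^{k}f$.
At a boundary maximum, $\gamma(u-sw)+(1-s)\psi_{0}\leq0$.
Letting $s\uparrow1$ gives $u\leq w$.

For $s>1$, the function $u-sw$ has no interior minimum.
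Where $y\neq0$, this would give $f\geq s^{k}f$.
Where $y=0$, it would give $D^{2}w\leq0$ on a subspace of dimension $n-k+1$, whereas a matrix in $\Gamma_{k}$ has positive trace on every such subspace.
The boundary condition now gives $u\geq w$ as $s\downarrow1$.
Hence $w=u\notin C^{2}(\Omega)$, a contradiction.
\end{proof}

The factor $M_{\delta}$ cannot be removed from Theorem \ref{thm1.1} if the constant is to remain independent of $\inf f$.
On $B_{1}$, take
\[
u_{\varepsilon}=\sqrt{\varepsilon^{2}+x_{1}^{2}}+\frac{\varepsilon^{3}}{2}|x|^{2},\qquad
\beta=\nu+\eta(x_{1})x_{1}e_{1},
\]
where $0\leq\eta\leq1$ equals $1$ near $0$ and is supported in $(-\frac12,\frac12)$.
Then $\beta$ is oblique and $\beta_{1}=0$ near $\{x_{1}=0\}$, so $\beta\cdot Du_{\varepsilon}$ is bounded in $C^{2}(\partial B_{1})$ as $\varepsilon\downarrow0$.
The positive functions
\[
\sigma_{2}[D^{2}u_{\varepsilon}]=(n-1)\varepsilon^{5}(\varepsilon^{2}+x_{1}^{2})^{-3/2}+\binom{n}{2}\varepsilon^{6}
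\]
are bounded in $C^{2}$, and $u_{\varepsilon}$ is bounded in $C^{1}$.
However, $(u_{\varepsilon})_{11}(0)\geq1/\varepsilon$.

\section{The oblique derivative problem for the $k$-Hessian equation}

To prove Theorem \ref{thm1.3}, we use infinitesimal rotations as in \cite{ITW} for the tangential derivatives.
For the double normal derivative, we use a barrier proportional to $\sup|D^{2}u|$, an idea of Ma-Qiu \cite{MQ}.
We keep the notation of Section 3.2.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Dividing \eqref{eqn1.2} by $\beta\cdot\nu$, we may assume that $\beta\cdot\nu=1$.
The deformation \eqref{eqn3.3} changes neither $\beta$ nor $\psi_{z}$.
As in the proof of Theorem \ref{thm1.2}, and by Lemma \ref{lem3.1}, it suffices to bound $M$ for smooth admissible solutions.
Constants denoted by $C_{0}$ depend only on $n,k,\Omega,\beta$, while $C$ may also depend on $f$, $\psi$, and $\|u\|_{C^{1}}$.
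Recall that $|D^{2}u|\leq M$.

Extend $\beta$ and $\psi$ by composition with $\pi$, and put $v=\beta\cdot Du-\psi(x,u)$.
Let $m$ be the maximum of $u_{\tau\tau}$ over all unit tangent vectors of $\partial\Omega$.
The tangential trace is positive, so $0<m\leq M$ and the tangential block is bounded by $C_{0}m$.
Since $|u_{\tau\beta}|\leq C$ and $|v_{\nu}-u_{\beta\nu}|\leq C$, we have $\Delta u\leq v_{\nu}+C_{0}m+C$ on $\partial\Omega$.
Concavity and $g_{z}\geq0$ give $L\Delta u\geq-C$.
Applying the maximum principle to $\Delta u+C|x|^{2}$ yields
\begin{equation}\label{eqn5.1}
M\leq\sup_{\partial\Omega}v_{\nu}+C_{0}m+C.
\end{equation}

We first estimate $m$.
Suppose that it is attained at $x_{0}$ in the direction $\tau$.
With $\nu=\nu(x_{0})$ and $\omega=D^{2}d(x_{0})\tau$, let
\[
S=\omega\otimes\nu-\nu\otimes\omega,\qquad \xi(x)=\tau+S(x-x_{0}),\qquad U=u_{ij}\xi_{i}\xi_{j}.
\]
On $\partial\Omega$, both $|\xi\cdot Dd|$ and $\big||\xi|^{2}-1\big|$ are at most $C_{0}|x-x_{0}|^{2}$.
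Hence
\[
U\leq m+C_{0}M|x-x_{0}|^{2}\quad\text{on }\partial\Omega,\qquad U(x_{0})=m.
\]
The flow of $\xi$ consists of rigid motions.
Differentiating the equation twice along it and using concavity gives
\[
L(U+Du\cdot S\xi)\geq g_{z}U-C.
\]
Since $|L(Du\cdot S\xi)|\leq C+C_{0}M\mathcal{T}$, we have $LU\geq-(C_{0}M+C)\mathcal{T}$ wherever $U\geq0$.
Also $U\leq C_{0}M$ on $\{d=\delta_{0}\}$.
By \eqref{eqn2.3} and the maximum principle,
\[
U\leq m+(C_{0}M+C)\big(|x-x_{0}|^{2}+C_{0}\rho\big)\quad\text{in }\{d\leq\delta_{0}\},
\]
with equality at $x_{0}$.
Differentiating along $\beta$ gives $u_{\tau\tau\beta}(x_{0})\leq C_{0}M+C$.
On the other hand, the identity $v_{\tau\tau}=d_{\tau\tau}v_{\nu}$ gives $u_{\tau\tau\beta}(x_{0})\geq\psi_{z}m-C_{0}M-C$.
Therefore
\begin{equation}\label{eqn5.2}
\gamma_{0}m\leq C_{0}M+C.
\end{equation}

We next estimate $v_{\nu}$.
We claim that, for each $\varepsilon>0$, there is $K_{\varepsilon}=K(n,k,\varepsilon)$ such that
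\begin{equation}\label{eqn5.3}
\sum_{i}F^{ii}|\lambda_{i}|\leq g+2\varepsilon M\mathcal{T}+K_{\varepsilon}MF(\nu,\nu).
\end{equation}
If $\lambda_{n}\geq-\varepsilon M$, this follows from $\sum_{i}F^{ii}\lambda_{i}=g$.
If $\lambda_{n}<-\varepsilon M$, then $k<n$, and it suffices to show that the smallest coefficient satisfies $F^{11}\geq c(n,k,\varepsilon)\mathcal{T}$; compare \cite{CW,MQ}.
If this failed, normalization and compactness would give $\lambda\in\overline{\Gamma}_{k}$ with $\lambda_{n}\leq-\varepsilon$ and $\sigma_{k-1}(\lambda')=0$, where $\lambda'=(\lambda_{2},\dots,\lambda_{n})\in\overline{\Gamma}_{k-1}$.
Then $\sigma_{k}(\lambda')=\sigma_{k}(\lambda)\geq0$, and Maclaurin's inequality gives $\sigma_{k}(\lambda')=0$.
The polynomial $\prod_{i\geq2}(1+\lambda_{i}s)$ has only real roots and two consecutive zero coefficients, so all its higher coefficients vanish.
All its coefficients are thus nonnegative, which contradicts $\lambda_{n}<0$.
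This proves \eqref{eqn5.3}.

Choose $N=N_{0}+K_{\varepsilon}/\varepsilon$.
By \eqref{eqn5.3} and \eqref{eqn2.3},
\[
Lv\geq-C\mathcal{T}-C_{0}\sum_{i}F^{ii}|\lambda_{i}|\geq(C_{0}\varepsilon M+C)L\rho_{N}
\quad\text{in }\{d\leq\eta_{0}/N\}.
\]
Since $v=0$ on $\partial\Omega$ and $|v|\leq C$, the maximum principle gives $v\leq(C_{0}\varepsilon M+C_{\varepsilon})\rho_{N}$.
Hence $v_{\nu}\leq C_{0}\varepsilon M+C_{\varepsilon}$ on $\partial\Omega$.
Inserting this bound and \eqref{eqn5.2} into \eqref{eqn5.1}, we arrive at
\[
M\leq C_{0}\Big(\varepsilon+\frac{1}{\gamma_{0}}\Big)M+C_{\varepsilon}.
\]
The choices $\varepsilon=1/(4C_{0})$ and $\gamma_{0}=4C_{0}$ give $M\leq C$, as required.
\end{proof}

\end{document}
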